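# Balanced allocation on graphs without witness trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ balls picks a random edge of a $\Delta$-regular graph on $n$ bins and goes to the less loaded endpoint. Kenthapadi and Panigrahy used witness trees to prove that, with high probability, the maximum load is at most $\log\log n+O\big(\log n/\log(\Delta/\log^4 n)\big)+O(1)$. We give a self-contained proof of about one page. It runs the classical layered induction in all neighbourhoods at once, and it uses a single union-bound estimate. The proof keeps the coefficient 1 on $\log\log n$ and covers almost regular graphs. It also shows that, for a wide range of degrees, the maximum load is $(\frac12+o(1))\log n/\log\Delta$.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with at least one edge, whose $n$ vertices are initially empty bins. One after another, $n$ balls each pick an independent, uniformly random edge and are placed in its less loaded endpoint. Ties may be broken by any rule that does not see future edges. Let $M$ be the final maximum load. Logarithms are to base 2.

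We reprove the main theorem of Kenthapadi and Panigrahy [7, Theorem 2.2], including its almost regular form.

**Theorem 1.** *Fix $c,C\ge1$. Suppose that all degrees of $G$ lie between $\Delta/C$ and $C\Delta$, where $\Delta>\log^4 n$. Then, with probability at least $1-n^{-c}$,*
$$M\le \log\log n+O\!\left(\frac{\log n}{\log(\Delta/\log^4 n)}\right)+O(1).$$
*The implied constants depend only on $c$ and $C$.*

The condition $\Delta>\log^4 n$ is implicit in [7], since it makes the denominator positive. Smaller degrees are treated in Section 3.

### Previous proofs

For the complete graph, Azar, Broder, Karlin and Upfal [1] proved the bound $\log\log n+O(1)$ by *layered induction*. If a fraction $\beta$ of the bins have load at least $h$, then a ball lands above height $h$ with probability at most $\beta^2$. On a general graph this step is false, because the heavy bins may cluster. Kenthapadi and Panigrahy note that the technique "fails on arbitrary graphs" and use witness trees instead. Their proof has four parts:

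1. a recursive construction of a witness graph below an overloaded bin;
2. an enumeration of tree shapes and their labellings by bins and balls, with extra balls reserved at each node to make the sum small;
3. a second enumeration, which bounds the number of cycle-producing edges;
4. the extraction of a large branch that contains no such edge.

As far as I know, all later proofs also use witness trees. Greenhill, Mans and Pourmiri [4] follow the same steps to extend the result to changing graphs and to hypergraphs. Bansal, Prabhu, Singla and Sundaram [2] use witness trees to analyse a different algorithm on irregular graphs.

There are shorter arguments based on the sampled graph breaking into small components. See [6, 5] for the complete graph, and the sketch for biregular graphs in [2]. These lose at least a constant factor on $\log\log n$, so they do not give Theorem 1. Potential-function bounds for arbitrarily many balls [8] depend on expansion and are of order at least $\log n$.

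### What is new

The main contribution is the proof. Layered induction does work, provided one counts the heavy bins in the *worst neighbourhood* and not in the whole graph. The reason is this:

> If every neighbourhood contains at most $b$ heavy bins, then every neighbourhood meets at most $b^2$ edges with two heavy endpoints.

This observation replaces all four parts above. No witness structure is built or enumerated, and cycles play no role. One lemma supplies the base case, the inductive step and the last step.

The resulting bound, Theorem 2, is explicit and needs no assumption on the minimum degree. It also gives a sharp leading constant, Corollary 4, which I have not seen stated before.

The squaring scheme and the truncated events in the proof of Lemma 3 come from [1]. Neighbourhood load statistics also appear in mean-field limits for queues on graphs [3].

## 2. The proof

Let $N[v]$ consist of $v$ and its neighbours, and put
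$$D=\max_v|N[v]|,\qquad a=\left\lceil \frac{2e\,nD}{|E|}\right\rceil,\qquad r=\lceil\log\log D\rceil .$$
The number $a$ is bounded whenever the maximum degree is within a constant factor of the average degree. For regular graphs, $a\le22$.

**Theorem 2.** *Let $L\ge\log n$, and suppose that $D>aL^2$. Then, with probability at least $1-(r+2)\,n2^{-L}$,*
$$M\le r+2a^2+\frac{L}{\log\big(D/(aL^2)\big)}.$$

The *height* of a ball is the load of its bin just after the ball is placed. For an integer $h\ge0$, define at the end of the process
$$
\begin{aligned}
Y_h&=\max_v\ \#\{\text{bins in }N[v]\text{ of load at least }h\},\\
X_h&=\max_v\ \#\{\text{balls in }N[v]\text{ of height greater than }h\}.
\end{aligned}
$$
A bin of load $h+j$ holds $j$ balls of height greater than $h$. Hence
$$Y_{h+j}\le X_h/j\quad(j\ge1),\qquad\qquad M\le h+X_h. \tag{1}$$

**Lemma 3.** *For every integer $h\ge0$ and all real $b,k>0$,*
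$$\Pr[\,Y_h\le b\text{ and }X_h\ge k\,]\le n\left(\frac{ab^2}{2Dk}\right)^{k}.$$
*In particular, this probability is at most $n2^{-L}$ if $k\ge\max\{ab^2/D,\ L\}$.*

*Proof.* We may assume that $ab^2/(2Dk)\le1$. Fix $v$. At any moment, call an edge *dangerous* if it meets $N[v]$ and both its endpoints currently have load at least $h$. A ball can land in $N[v]$ at height greater than $h$ only by picking a dangerous edge.

Loads only grow, so if $Y_h\le b$ then there are never more than $b^2$ dangerous edges. Indeed, there are at most $b$ choices for an endpoint $u\in N[v]$, and then at most $b$ choices for the other endpoint, which lies in $N[u]$.

Let $A_t$ be the event that there are at most $b^2$ dangerous edges when ball $t$ arrives and that it picks one of them. By the above, if $Y_h\le b$ and $N[v]$ receives at least $k$ balls of height greater than $h$, then at least $K=\lceil k\rceil$ of the events $A_t$ occur.

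Given any history before ball $t$, the event $A_t$ has probability at most $p=b^2/|E|$. So any $K$ specified events $A_t$ all occur with probability at most $p^K$. The probability that at least $K$ of them occur is therefore at most
$$\binom nK p^K\le\left(\frac{enp}{K}\right)^K\le\left(\frac{ab^2}{2Dk}\right)^k .$$
Sum over the $n$ choices of $v$. ∎

*Proof of Theorem 2.* Put $h_0=2a^2$ and
$$b_i=\max\left\{\frac Da\,2^{-2^i},\ L\right\}.$$
Since $aL^2/D<1\le L$, we have $b_{i+1}\ge\max\{ab_i^2/D,\ L\}$. Since $2^{2^r}\ge D$, we have $b_r=L$.

We apply Lemma 3 with $r+2$ fixed triples $(h,b,k)$. Each application excludes an event of probability at most $n2^{-L}$. Assume that none of these events occurs.

**Start.** We always have $Y_0\le D$. The triple $(0,D,aD)$ gives $X_0<aD$. By (1), $Y_{h_0}\le D/(2a)\le b_0$.

**Square.** For $i=0,\dots,r-1$, suppose that $Y_{h_0+i}\le b_i$. The triple $(h_0+i,\ b_i,\ b_{i+1})$ and (1) give
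$$Y_{h_0+i+1}\le X_{h_0+i}<b_{i+1}.$$
By induction, $Y_H\le L$ for $H=h_0+r$.

**Finish.** Use the triple $(H,L,k)$ with $k=L/\log(D/(aL^2))$. Here $k\ge1$, because $L\ge\log n\ge\log D$. So the excluded event has probability at most $n(aL^2/D)^k=n2^{-L}$. We get $X_H<k$, and (1) gives $M\le H+k$. ∎

*Proof of Theorem 1.* We may assume that $n$ is large in terms of $c$ and $C$, since otherwise $M\le n=O(1)$. The degree bounds give $a\le\lceil 8eC^2\rceil$ and $D\ge\Delta/C$. Take $L=(c+2)\log n$. Then $aL^2=O(\log^2 n)$, so
$$D/(aL^2)\ge\Delta/\log^4 n>1 .$$
Also $r\le\log\log n+1$. Theorem 2 now gives the stated bound, with failure probability at most $(r+2)n^{-c-1}\le n^{-c}$. ∎

## 3. Complements

The proof of the main theorem is complete, and nothing below is needed for it.

### All degrees

Suppose only that $a=O(1)$, and fix $c\ge1$. Then, with probability at least $1-n^{-c}$,
$$M\le\log\log n+O\!\left(\frac{\log n}{\log(D\log n)}\right)+O(1).$$
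For regular graphs this has the same order as the lower bound in [7, Theorem 2.1]. To prove it, let $n$ be large and take $L=(c+2)\log n$.

- If $D>\log^5 n$, then $aL^2\le\log^3 n$ gives $D/(aL^2)\ge D^{2/5}\ge(D\log n)^{1/3}$. Apply Theorem 2.
- If $D\le\log^5 n$, the usual one-choice bound suffices. A ball picks an edge at a given bin with probability at most $D/|E|$. So $\Pr[M\ge k]\le n\binom nk(D/|E|)^k\le n\,(a/(2k))^k$. This is at most $n^{-c}$ for some integer $k=O(\log n/\log\log n)$, and here $\log(D\log n)\le6\log\log n$.

### The sharp constant

**Corollary 4.** *Let $G$ be $\Delta$-regular, with $\log\Delta=\omega(\log\log n)$ and $\log\Delta=o(\log n/\log\log n)$. Then, with probability $1-o(1)$,*
$$M=\Big(\frac12+o(1)\Big)\frac{\log n}{\log\Delta}.$$
*The lower bound holds for every assignment of the balls to endpoints of their edges. Thus, in this range, the greedy rule is asymptotically as good as the best offline assignment.*

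*Proof.* **Upper bound.** Let $v$ be a fullest bin. When its last ball arrived, that ball's other choice had load at least $M-1$. Both bins lie in $N[v]$, so $X_h\ge(M-h)+(M-1-h)$. The second inequality in (1) therefore improves to
$$M\le h+(X_h+1)/2 .$$
Run the proof of Theorem 2 with $L=\log n+\log\log n$. The failure probability is at most $(r+2)/\log n=o(1)$. Since $aL^2=\Delta^{o(1)}$, the proof gives $X_H\le(1+o(1))\log n/\log\Delta$. Finally, $H\le\log\log n+O(1)=o(\log n/\log\Delta)$.

**Lower bound.** This is the repeated-edge argument of [7]. Let $q=\lfloor\log n/\log(\Delta\log n)\rfloor$. For large $n$ we have $1\le q\le\log n$ and $\Delta\ge4$. A given edge is picked exactly $q$ times with probability
$$\binom nq|E|^{-q}\Big(1-\frac1{|E|}\Big)^{n-q}\ge\Big(\frac{2}{q\Delta}\Big)^q\Big(1-\frac2\Delta\Big)\ge\frac1{2n}.$$
So the number $Z$ of edges picked at least $q$ times satisfies $\mathbb EZ\ge\Delta/4$.

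Given that one edge is picked $j$ times, the count of another is $\mathrm{Bin}(n-j,\,1/(|E|-1))$, which is stochastically decreasing in $j$. The indicators that sum to $Z$ therefore have nonpositive covariances, and $\operatorname{Var}Z\le\mathbb EZ$. By Chebyshev's inequality, $\Pr[Z=0]\le4/\Delta=o(1)$.

If an edge is picked at least $q$ times, then under any assignment one of its endpoints receives at least $q/2=(\frac12-o(1))\log n/\log\Delta$ balls. ∎
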